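\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{claim}{Claim}[section]
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{\bf The spectral threshold for triangle counting:\\ optimal range and extremal graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Zhang and Zhai proved that if $s/m\to c\in(0,\frac12]$ and $m$ is large, then every $m$-edge graph whose spectral radius satisfies $\rho^2\ge m-1+\frac{2s}{\rho-1}$ has at least $s$ triangles.

We prove this for every $m$ when $\frac{\sqrt m-1}2<s\le m-2$, and for large $m$ when $\frac{\sqrt m-1}2<s<\frac{3m-13}2$, and we find all cases of equality. Both endpoints of the second range are best possible. Beyond it, we find the sharp threshold for every rational $c>0$, and we identify the graphs of maximum spectral radius with at most $s$ triangles for almost all $s=O(m)$. We also determine the second-order term in the number of triangles forced by $\rho\ge\sqrt m+c$. This number is $cm+\big(\sqrt{\{c\}(1-\{c\})/(2q)}+o(1)\big)m^{3/4}$ if $c$ is rational with denominator $q$, and $cm+m^{2/3+o(1)}$ for almost every $c$.
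\end{abstract}

\section{Introduction}\label{sec-1}

By Mantel's theorem, a graph with $n$ vertices and more than $n^2/4$ edges has a triangle, and Rademacher showed that it has at least $\lfloor n/2\rfloor$ of them. Both statements have spectral analogues in which only the number of edges is prescribed. Throughout, $G$ is a graph without isolated vertices, with $m$ edges, $t=t(G)$ triangles and adjacency eigenvalues $\rho=\rho_1\ge\dots\ge\rho_n$. The join of graphs is denoted by $\nabla$.

Nosal \cite{Nosal} proved that $\rho>\sqrt m$ forces a triangle. Bollob\'as and Nikiforov \cite{BN} showed that $t\ge\frac13\rho(\rho^2-m)$, and for $K_4$-free graphs Nikiforov \cite{Nik} obtained the factor $\frac12$. Ning and Zhai \cite{NZ} proved that $\rho\ge\sqrt m$ gives $t\ge\lfloor\frac{\sqrt m-1}2\rfloor$ unless $G$ is complete bipartite. Let $S^+_{m,s}$ be $K_{s,(m-1)/s}$ with one edge added inside the part of size $(m-1)/s$. Zhang and Zhai proved the next theorem, whose case $s=\frac{m-1}2$ had been conjectured by Li, Feng and Peng (see \cite[Conjecture 1.1]{ZZ}).

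\begin{thm}[Zhang and Zhai \cite{ZZ}]\label{thm-ZZ}
Suppose that $s/m\to c\in(0,\frac12]$ and $m$ is large. If
\begin{equation}\label{eq-main}
\rho^2\ge m-1+\frac{2s}{\rho-1},
\end{equation}
then $t(G)\ge s$, with equality only for $G\cong S^+_{m,s}$.
\end{thm}

Subsequently, Chen, Li and Tang \cite{CLT} proved that $\rho\ge1+\sqrt{m-2}$ gives $t\ge m-2$, and that $\rho\ge\sqrt m+c$ gives $t>cm$ for every $c>0$. Li, Liu and Ning \cite{LLN} proved that $t\ge\frac13(\rho+1)(\rho^2-m)$.

Our first result gives the range of $s$ in which Theorem \ref{thm-ZZ} is true.

\begin{thm}\label{thm-1}
There is an absolute constant $m_0$ with the following property. Let $s$ be a real number such that
\[
\frac{\sqrt m-1}2<s\le m-2,\qquad\text{or}\qquad m\ge m_0\ \text{ and }\ \frac{\sqrt m-1}2<s<\frac{3m-13}2 .
\]
If $\rho>1$ and \eqref{eq-main} holds, then $t(G)\ge s$. Equality holds if and only if $G\cong S^+_{m,s}$, or $G\cong K_{1,1,j,b}$ with $1\le j\le4$ and $s=2jb+j+b$.
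\end{thm}

The star shows that the conclusion fails at $s=\frac{\sqrt m-1}2$. For every large odd $m$ it also fails just above $\frac{3m-13}2$; see the end of Section \ref{sec-3}. The case $s=\frac{m-1}2$ is the Li--Feng--Peng conjecture for all $m\ge3$, and the case $s=m-2$ is the first result of \cite{CLT} quoted above.

Next we find the threshold that replaces \eqref{eq-main} for an arbitrary $c>0$. For a graph $H$, in which isolated vertices are allowed, and a rational $c>0$, put
\[
\Lambda(H)=e(H)-\frac1{|H|}\sum_{v}d_H(v)^2,\qquad \ell(c)=\min\{\Lambda(H):e(H)=c|H|\}.
\]

\begin{thm}\label{thm-2}
Suppose that $s/m\to c>0$.

{\rm(i)} If $c$ is rational, then the set $\mathcal H_c$ of graphs attaining $\ell(c)$ is finite and nonempty. There is $\eps=\eps(c)>0$ such that, for large $m$,
\[
\rho^2\ge m+\frac{2s}\rho-\ell(c)-\eps
\]
implies $t(G)>s$, unless $G\cong H\nabla bK_1$ with $H\in\mathcal H_c$. These exceptional graphs satisfy $\rho^2=m+\frac{2t}\rho-\ell(c)+o(1)$.

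{\rm(ii)} If $c$ is irrational and $K$ is any constant, then for large $m$ the condition $\rho^2\ge m+\frac{2s}\rho-K$ implies $t(G)>s$.
\end{thm}

For $c=1/q$ with $q\ge2$ one has $\ell(c)=1-2c$, which agrees with \eqref{eq-main} up to $o(1)$. Part (ii) indicates that for most $s$ the true threshold is lower, and we now identify it. The \emph{quasi-star} $Q_{a,e}$ has vertex set $\{1,\dots,a\}$, and its edges are the first $e$ pairs in lexicographic order. Write $m-e=ab+r$ with $0\le r<a$. Let $S_m(a,e)$ be $Q_{a,e}\nabla bK_1$ together with, if $r>0$, one more vertex adjacent to $1,\dots,r$. For $e=1$ and $r=0$ this graph is $S^+_{m,b}$.

\begin{thm}\label{thm-3}
Fix $C>0$. For all but $o(m)$ integers $s\in[0,Cm]$, every graph of maximum spectral radius among those with $m$ edges and at most $s$ triangles is isomorphic to some $S_m(a,e)$. Moreover, $a=m^{1/6+o(1)}$ and $\rho^2=m+\frac{2s}\rho-m^{1/6+o(1)}$.
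\end{thm}

The question that motivated \cite{ZZ} is to find the least number $T(m,c)$ of triangles in an $m$-edge graph with $\rho\ge\sqrt m+c$. The answer depends on how well $c$ can be approximated by rationals. Put $\psi(x)=\{x\}(1-\{x\})$, where $\{x\}$ is the fractional part of $x$.

\begin{thm}\label{thm-4}
Fix $c>0$.

{\rm(i)} If $c=p/q$ in lowest terms, then $T(m,c)=cm+\Big(\sqrt{\frac{\psi(c)}{2q}}+o(1)\Big)m^{3/4}$.

{\rm(ii)} If $c$ is irrational, then $T(m,c)=cm+o(m^{3/4})$, and some $S_m(a,e)$ with spectral radius at least $\sqrt m+c$ has $T(m,c)+o(\sqrt m)$ triangles.

{\rm(iii)} If $c$ has irrationality exponent $2$, then $T(m,c)=cm+m^{2/3+o(1)}$. If $c$ is badly approximable, then $T(m,c)=cm+\Theta(m^{2/3})$.
\end{thm}

Part (iii) covers almost every $c$ and, by Roth's theorem, every algebraic irrational. The book $K_2\nabla\frac{m-1}2K_1$ has $\frac{m-1}2$ triangles and spectral radius $\sqrt m+\frac12-O(m^{-1/2})$. By part (i), closing this small gap costs many more triangles.

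\begin{cor}
If $\rho\ge\sqrt m+\frac12$, then $t(G)\ge\frac m2+\big(\frac14-o(1)\big)m^{3/4}$, and the constant $\frac14$ is best possible.
\end{cor}

We have not been able to remove the condition $m\ge m_0$ for $s>m-2$, nor to describe the extremal graphs for all the exceptional $s$ in Theorem \ref{thm-3}.

The main new tools are a structural lemma (Lemma \ref{lem-structure}) and a charging argument (Claim \ref{clm-1}). We borrow several ideas. Controlling a graph through its intermediate eigenvalues is the approach of \cite{NZ,ZZ}. The case distinction according to the presence of $K_4$ comes from \cite{CLT}. The Perron-weighted counts that precede our charging step are of the kind used in \cite{LLN,ZYZZ}, and a perturbation estimate related to Lemma \ref{lem-expand} appears in \cite{CZ}.

\section{Preliminary}\label{sec-2}

Asymptotic notation refers to $m\to\infty$, and implied constants depend only on the constants in the hypotheses. We first list some known results.

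\begin{lem}[Ning and Zhai \cite{NZ}]\label{lem-NZ}
$\sum_{i=2}^n(\rho+\rho_i)\rho_i^2=6t-2\rho(\rho^2-m)$.
\end{lem}

\begin{lem}[see \cite{CDS}]\label{lem-basic}
If $K_k\subseteq G$, then at least $k-1$ eigenvalues of $G$ are at most $-1$. If $G$ has only one positive eigenvalue, then $G$ is complete multipartite, and the number of parts equals the number of nonzero eigenvalues.
\end{lem}

\begin{lem}[Wu, Xiao and Hong \cite{WXH}]\label{lem-WXH}
Let $G$ be connected with Perron vector $x$, let $x_u\ge x_v$, and let $\emptyset\ne S\subseteq N(v)\setminus N[u]$. Replacing the edge $vw$ by $uw$ for all $w\in S$ strictly increases $\rho$.
\end{lem}

\begin{lem}\label{lem-deg}
Let $H$ have $a\ge2$ vertices and $e=\gamma a$ edges.

{\rm(i) (de Caen \cite{dC})} $\sum_vd_H(v)^2\le e\big(\frac{2e}{a-1}+a-2\big)$, that is, $\Lambda(H)\ge2\gamma-\frac{2a}{a-1}\gamma^2$.

{\rm(ii) (Ahlswede and Katona \cite{AK})} The maximum of $\sum_vd_H(v)^2$ is attained by $Q_{a,e}$ or by the complement of $Q_{a,\binom a2-e}$.
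\end{lem}

We need a stable form of the last statement for sparse graphs.

\begin{lem}\label{lem-star}
Fix $C,\eps>0$, and let $H$ have $a$ vertices and $e=\gamma a\le Ca$ edges.

{\rm(i)} $\Lambda(Q_{a,e})=a\psi(\gamma)+O(1)$.

{\rm(ii)} Suppose that $\psi(\gamma)\ge\eps$. If $a$ is large and $H\not\cong Q_{a,e}$, then $\Lambda(H)\ge\Lambda(Q_{a,e})+\eps$. Hence $\Lambda(H)\ge a\psi(\gamma)-O(1)$ for all $a$ and $H$.
\end{lem}

\begin{proof}
The quasi-star consists of $k=O(1)$ dominating vertices and a star with $f=e-ka+O(1)$ edges, where $0\le f<a$. Its degree squares sum to $ka^2+f^2+O(a)$, which gives (i).

For (ii), it suffices to show that for large $a$, every $H$ with $\Lambda(H)$ within $\eps$ of the minimum is a quasi-star. Take a sequence of such graphs with $a\to\infty$ and $\gamma\to k+\theta$, where $k$ is an integer and $\eps\le\theta\le1-\eps$. Let $y_1a\ge y_2a\ge\cdots$ be the degrees, and let $j=\lfloor a^{1/3}\rfloor$. Since $y_i\le2\gamma/i$, we have $\sum_{i>j}y_i^2=o(1)$. So (i) gives $\sum_{i\le j}y_i^2\ge k+\theta^2-o(1)$. Also $\sum_{i\le j}y_i\le\gamma+\binom j2/a=k+\theta+o(1)$.

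Let $y^*=(1,\dots,1,\theta,0,\dots,0)\in\mathbb R^j$, with $k$ ones. All partial sums of $y_i^*-y_i$ are at least $-o(1)$, so Abel summation gives $\sum_{i\le j}y_i(y_i^*-y_i)\ge-o(1)$. Therefore
\[
\sum_{i\le j}(y_i^*-y_i)^2=k+\theta^2-\sum_{i\le j}y_i^2-2\sum_{i\le j}y_i(y_i^*-y_i)\le o(1).
\]
Thus $y_1,\dots,y_k\to1$, $y_{k+1}\to\theta$ and $y_{k+2}\to0$.

Replacing an edge $uv$ by a non-edge $u'v'$ decreases $\Lambda$ by at least $2(y_{u'}+y_{v'}-y_u-y_v)$. If there were a non-edge at one of the first $k$ vertices, then moving to it an edge between $k+1$ and a later vertex would save $2(1-\theta)-o(1)>\eps$. If some edge avoided the first $k+1$ vertices, then moving it to a non-edge at $k+1$ would save $2\theta-o(1)>\eps$. Hence $H\cong Q_{a,e}$.
\end{proof}

A \emph{frame} of $G$ is a partition $V(G)=U\cup Y\cup R$ in which $Y=\{v:N(v)=U\}$ is nonempty. Given a frame, we write $H=G[U]$, $a=|U|$, $b=|Y|$, $e=e(H)$, $\gamma=e/a$, and
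\begin{equation}\label{eq-Lambda}
\Lambda=m-\frac1a\sum_{v\in V(G)}d_U(v)^2=\Lambda(H)+e(R)+\sum_{v\in R}d_U(v)\Big(1-\frac{d_U(v)}a\Big).
\end{equation}
A vertex $v\in R$ has a neighbor in $R$ or satisfies $0<d_U(v)<a$. Hence
\begin{equation}\label{eq-gap}
G=H\nabla bK_1\qquad\text{or}\qquad\Lambda\ge\Lambda(H)+\tfrac12 .
\end{equation}
We also put $\beta=\Lambda+2\gamma^2$, $\delta=\rho+\rho_n$ and $\sigma=\sum_{i=2}^{n-1}\rho_i^2$. The adjacency matrix of $G$ is $A$, and $z=\one_U/\sqrt a$, $z'=\one_Y/\sqrt b$.

\begin{lem}\label{lem-expand}
Suppose that $G$ has a frame with $a=O(\sqrt m)$, $\gamma=O(1)$ and $|R|=O(m^{1/4})$. Put $\eta=a(|R|+1)/\sqrt m$. Then $\beta\ge0$ and
\[
(\rho-\gamma)^2=m-\gamma^2-\beta+O(\eta\sqrt\beta),\qquad\delta=2\gamma+O\big(\eta\sqrt{\beta/m}\big),\qquad\sigma=2\beta+o(1+\beta).
\]
\end{lem}

\begin{proof}
We have $m-ab\le e+a|R|+|R|^2=o(m)$. So $A$ is within $o(\sqrt m)$ in norm of the adjacency matrix of $K_{a,b}$, and both $\rho$ and $-\rho_n$ are $(1+o(1))\sqrt m$. Now $Az'=\sqrt{ab}\,z$ and $Az=\sqrt{ab}\,z'+2\gamma z+h$ with $h\perp z,z'$. Here
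\[
ab+4\gamma^2+\|h\|^2=\|Az\|^2=m-\Lambda,\qquad\|h\|^2\le\frac1a\sum_{v\notin Y}d_U(v)^2\le2e+a|R|=O(\eta\sqrt m).
\]
Let $B$ be the compression of $A$ to $\{z,z'\}^\perp$. Then $\operatorname{tr}B^2=2m-2ab-4\gamma^2-2\|h\|^2=2\beta$, so $\|B\|^2\le2\beta=o(m)$. For $\xi\in\{\rho,\rho_n\}$, taking a Schur complement gives $\xi=2\gamma+ab/\xi+h^T(\xi-B)^{-1}h$. Multiplying by $\xi$, we obtain
\begin{equation}\label{eq-schur}
\xi^2-2\gamma\xi=m-2\gamma^2-\beta+E(\xi),\qquad E(\xi)=h^TB(\xi-B)^{-1}h=O(\eta\sqrt\beta).
\end{equation}
This proves the first formula. Subtracting the two instances of \eqref{eq-schur} proves the second; in particular $\delta=2\gamma+o(\sqrt\beta)$. Since $\|h\|^2=o(m)$,
\[
E(\rho)+E(\rho_n)=h^TB(\delta-2B)(\rho-B)^{-1}(\rho_n-B)^{-1}h=o(1+\beta).
\]
Adding the two instances and using $\rho^2+\rho_n^2=2m-\sigma$ proves the third formula.
\end{proof}

Define the \emph{defect} of $G$ by $D=m+\frac{2t}\rho-\rho^2$, and put $L=\max\{1,D\}$. The next lemma says that a graph of small defect is almost a join.

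\begin{lem}\label{lem-structure}
Suppose that $1\le t=O(m)$ and $L=O(m^{1/4})$. Then $\rho=\sqrt m+O(1)$, $D\ge-O(1)$, and $G$ has a frame with
\[
|R|=O(L),\qquad\Lambda=D+o(L),\qquad\gamma=t/m+o(1).
\]
If moreover $\psi(t/m)$ is bounded away from $0$, then $a=O(L)$, $t\ge\gamma m-O(L^2)$, $\beta>0$, and
\begin{equation}\label{eq-rho}
\rho=\sqrt m+\gamma-(1+o(1))\frac{\beta+\gamma^2}{2\sqrt m}.
\end{equation}
\end{lem}

\begin{proof}
\emph{Step 1: the spectrum.} We have $\rho^2\ge m-L$, and every term of the sum in Lemma \ref{lem-NZ} is nonnegative. Hence $\rho^2=m+O(\sqrt m)$ and that sum is $O(m)$. If $i<n$ and $\rho_i<0$, then $2\rho_i^2\le2m-\rho^2$. So $\rho+\rho_i\ge\rho/4$ for all $i<n$, which gives $\sigma=O(\sqrt m)$. Thus $\rho_n^2=m+O(\sqrt m)$ and $\delta=O(1)$. Also $\sigma\ge1$ by Lemma \ref{lem-basic}. The traces of $A^2$ and $A^3$ give
\[
\rho^2-m=\rho\delta-\tfrac12(\delta^2+\sigma),\qquad 2t=\rho^2\delta-\rho\delta^2+O(\sigma^{3/2}).
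\]
Consequently,
\begin{equation}\label{eq-moments}
\delta=\frac{2t}m+o(1),\qquad D=\frac{\sigma-\delta^2}2+o(\sigma)\ge-O(1),\qquad\sigma=\Theta(L).
\end{equation}

\emph{Step 2: a large class of twins.} Let $W$ be the plane spanned by eigenvectors for $\rho$ and $\rho_n$. Call a vertex $w$ \emph{typical} if $\one_{N(w)}$ is within distance $0.01$ of $W$. The squares of these distances sum to $\sigma$, so only $O(L)$ vertices are not typical.

If $v_1,v_2,v_3$ are within $0.01$ of $W$, and $f_1,f_2,f_3$ are unit vectors with all $|v_i^Tf_j|\le1$, then
\begin{equation}\label{eq-det}
\big|\det(v_i^Tf_j)\big|\le6(1.01^3-1)<\tfrac15 .
\end{equation}
Indeed, projecting the $v_i$ onto $W$ changes each entry by at most $0.01$ and makes the determinant zero. By \eqref{eq-det} with coordinate vectors $f_j$, all $3\times3$ minors in the typical rows of $A$ vanish, being integers. So these rows span a space of dimension at most two. Such a space projects injectively onto two coordinates, so it contains at most three nonzero $0$--$1$ vectors. Thus the typical vertices fall into at most three classes according to their neighborhoods.

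The classes of size less than $\sqrt m/4$, together with the non-typical vertices, span at most $(\frac9{32}+o(1))m<\frac m3$ edges. So some class $Y$ of size $b\ge\sqrt m/4$ meets at least $2m/9$ edges. Its common neighborhood $U$ defines a frame with $ab\ge2m/9$ and $a\le4\sqrt m$. As $t\ge eb=\gamma ab$, we have $\gamma=O(1)$.

\emph{Step 3: the set $R$ is small.} Suppose that $w\in R$ is typical. The vectors $v_1=\one_U$ and $v_2=\one_{N(w)}$ are linearly independent, so they have a minor $\pm1$ with respect to two coordinate vectors $f_1,f_2$. Both are orthogonal to $f_3=z'$. The vector $v_3=Az/\rho$ has norm at most $1$ and is within $\sqrt\sigma/\rho=o(1)$ of $W$. The determinant in \eqref{eq-det} then has absolute value $v_3^Tz'=\sqrt{ab}/\rho>\frac15$, a contradiction. Hence $|R|=O(L)$.

Now Lemma \ref{lem-expand} applies with $\eta=O(m^{1/4})$. It gives $\beta=(\frac12+o(1))\sigma=\Theta(L)$ and $\delta=2\gamma+o(1)$. By \eqref{eq-moments}, $\gamma=t/m+o(1)$ and $\Lambda=\beta-2\gamma^2=D+o(L)$.

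Finally, let $\psi(t/m)$ be bounded away from $0$. Lemma \ref{lem-star} gives $a\psi(\gamma)-O(1)\le\Lambda=O(L)$, so $a=O(L)$. Hence $m-ab=O(L^2)$ and $t\ge\gamma m-O(L^2)$. Also $\eta\sqrt\beta=O(L^{5/2}/\sqrt m)=o(\beta)$, and \eqref{eq-rho} follows from Lemma \ref{lem-expand}.
\end{proof}

\section{Proof of Theorem \ref{thm-1}}\label{sec-3}

Put
\[
F=F(G)=(\rho-1)(\rho^2-m+1)-2t .
\]
Both families in the theorem satisfy $F=0$. Indeed, the quotient matrix of $S^+_{m,t}$ shows that its spectral radius is a root of $P(x)=(x-1)(x^2-m+1)-2t$. For $K_{1,1,j,b}$ we have $t=2jb+j+b$ and $2t-m+1=3jb$, and the quotient matrix has characteristic polynomial $x^4-mx^2-2tx-3jb=(x+1)P(x)$.

Let $G$ satisfy the hypotheses, and suppose that $t\le s$. Then $F\ge2(s-t)\ge0$. It suffices to show that $G$ belongs to one of the two families, for then $F=0$ and $t=s$. If $\rho^2\le m$, then \eqref{eq-main} gives $2s\le\sqrt m-1$. So $\rho^2>m$, and $t\ge1$ by Nosal's theorem.

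\begin{claim}\label{clm-1}
If $G$ is $K_4$-free, then $G\cong S^+_{m,t}$.
\end{claim}

\begin{proof}
A component $G'$ with spectral radius $\rho$ contains a triangle, and $F(G')>F(G)$ if $G'\ne G$. So it is enough to prove that a connected $K_4$-free graph $G$ with a triangle satisfies $F\le0$, with equality only for $S^+_{m,t}$.

For a vertex $w$, let $t(w)=e(N(w))$, let $f(w)$ be the number of edges with no end in $N(w)$, and let $\tau(w)=\sum_T(2-|N(w)\cap T|)$, summed over all triangles $T$. Each term of this sum is nonnegative. Double counting gives
\[
\sum_{u\sim w}d(u)=m+t(w)-f(w),\qquad\sum_{u\sim w}t(u)=2t-\tau(w).
\]
Let $x$ be the Perron vector with coordinate sum $1$, and write $\langle\phi\rangle=\sum_wx_w\phi(w)$. Since $\langle A\phi\rangle=\rho\langle\phi\rangle$, we get $\langle d\rangle=\rho$, $\rho^2-m=\langle t(\cdot)-f\rangle$ and $\rho\langle t(\cdot)\rangle=2t-\langle\tau\rangle$. Hence
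\[
F=\big\langle d-t(\cdot)-1-\tau-(\rho-1)f\big\rangle .
\]
Let $Z=\{w:\tau(w)>0\}$, the set of vertices with at most one neighbor in some triangle. Adding $\langle\rho\one_Z-A\one_Z\rangle=0$, we obtain $F=\langle g\rangle$, where
\[
g(w)=\big[|N(w)\setminus Z|-t(w)-1\big]-\big[\tau(w)-\one_Z(w)\big]-(\rho-1)\big[f(w)-\one_Z(w)\big].
\]
The second and third brackets are nonnegative by the definition of $Z$. We show that the first bracket is at most the second.

Suppose that $w$ lies in a triangle $wuv$. The graph $G[N(w)]$ has at least $d(w)-t(w)$ components. A vertex of a component not containing $uv$ has just one neighbor in $wuv$, so it is in $Z$. Thus the first bracket is at most $-|\{u,v\}\cap Z|$.

Suppose that $w$ lies in no triangle. Then $N(w)$ is independent, so $w\in Z$ and $\tau(w)\ge t$. Every vertex outside $Z$ lies in a triangle, and no triangle has two vertices in $N(w)$. So $|N(w)\setminus Z|\le t\le\tau(w)$, as required.

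Therefore $F\le0$. If $F=0$, then $g\equiv0$. Hence $f=\one_Z$, and no vertex of $Z$ lies in a triangle.

If $Z=\emptyset$, then $f\equiv0$, so $G$ is complete tripartite. Since $t(w)=d(w)-1$ for all $w$, two parts are singletons, and $G\cong S^+_{m,t}$.

Otherwise take $v\in Z$. The set $I=N(v)$ is independent and $G-I$ has exactly one edge $pq$. Every triangle contains $pq$, so $v\notin\{p,q\}$ and $f(p)=f(q)=0$. For $y\in I$, the edge $vy$ must meet $N(p)$ and $N(q)$. So $ypq$ is a triangle and $f(y)=0$. Any $u\notin I\cup\{p,q\}$ has a neighbor $y'\in I$, and the edge $uy'$ meets $N(y)$, so $u\sim y$. Thus $I$ is joined to all other vertices, and $G\cong S^+_{m,t}$.
\end{proof}

\begin{claim}\label{clm-2}
If $K_4\subseteq G$ and $t\le m-2$, then $G\cong K_{1,1,1,b}$.
\end{claim}

\begin{proof}
Here $\rho\ge3$ and three eigenvalues are at most $-1$. Define $\nu\ge1$ by $2m=\rho^2+\nu^2+2$. By strict convexity of $x^{3/2}$ (see \cite[Lemma 2.2]{CLT}), $\sum_{i\ge2}|\rho_i|^3\le\nu^3+2$. Hence
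\begin{equation}\label{eq-cube}
6t\ge\rho^3-\nu^3-2,
\end{equation}
with equality only if the nonzero eigenvalues are $\rho,-1,-1,-\nu$. It follows that
\[
0\ge6(t-m+2)\ge(\rho-2)^3+3(\rho-2)^2-\nu^3-3\nu^2 .
\]
So $y=\rho-\nu$ is at most $2$. Also $\rho y-y^2/2=\rho^2-m+1>1$, so $\rho y>1$. Substituting \eqref{eq-cube} into the definition of $F$ gives
\[
0\ge-2F\ge(2-y)\Big((\rho-1)y-\tfrac23(y^2-y+1)\Big).
\]
The last factor is positive: for $y\le1$ use $(\rho-1)y\ge\frac23\rho y>\frac23$, and for $1\le y\le2$ use $(\rho-1)y\ge2y$. So equality holds in \eqref{eq-cube}, and $G$ is complete $4$-partite by Lemma \ref{lem-basic}, say with part sizes $n_i$.

An eigenvector for $-1$ takes a constant value $x_i$ on the $i$th part, with $(n_i-1)x_i=\sum_jn_jx_j$. This sum is zero, since otherwise $\sum_i\frac{n_i}{n_i-1}=1$. So the eigenvector has sum zero and is supported on singleton parts. As $-1$ has multiplicity at least two, at least three parts are singletons.
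\end{proof}

These two claims settle the range $s\le m-2$. From now on $m$ is large, $t>m-2$, and
\begin{equation}\label{eq-14}
3m-2t\ge14 .
\end{equation}
The inequality $F\ge0$ reads $D\le1-\frac{2t}{\rho(\rho-1)}$. By Lemma \ref{lem-structure}, $G$ has a frame with $\Lambda\le1-2\gamma+o(1)$ and $1-o(1)\le\gamma\le\frac32+o(1)$.

Let $H_1$ be $K_4$ with a pendant edge. For $1\le d\le3$, let $J_d$ be $K_4\nabla bK_1$ with one more vertex adjacent to $d$ vertices of the $K_4$.

\begin{claim}\label{clm-3}
$G$ is $K_{1,1,j,b}$ with $j\le4$, or $H_1\nabla bK_1$, or $J_2$.
\end{claim}

\begin{proof}
By Lemma \ref{lem-deg}(i), $\frac a{a-1}\ge\frac{4\gamma-1}{2\gamma^2}-o(1)\ge\frac{10}9-o(1)$, so $a\le10$. Since $a\gamma$ and $a\Lambda$ are integers, we get $1\le\gamma\le\frac32$ and $\Lambda\le1-2\gamma$. In particular,
\begin{equation}\label{eq-need}
\sum_{v\in U}d_H(v)^2\ge(a+2)e-a .
\end{equation}
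With Lemma \ref{lem-deg}(i) this gives $(e-a+1)^2\ge\binom{a-1}2$. So $(a,e)$ is one of
\[
(3,3),\ (4,5),\ (4,6),\ (5,7),\ (6,9),\ (7,10),\ (8,12),\ (10,15).
\]
For the last three pairs, Lemma \ref{lem-deg}(ii) bounds the left side of \eqref{eq-need} by $80$, $106$, $156$, while the right side is $83$, $112$, $170$. The first three pairs give $K_3$, $K_{1,1,2}$ and $K_4$.

For $(5,7)$, inequality \eqref{eq-need} says that the three edges of $\overline H$ pairwise meet. So $H$ is $K_{1,1,3}$ or $H_1$.

For $(6,9)$, it says that the degree squares of $\overline H$ sum to at least $36$. Equivalently, at most three pairs of its six edges are disjoint. Maximum degree $4$ in $\overline H$ would give four disjoint pairs. Maximum degree at most $3$ forces the six edges to form $K_4$, and then $H=K_{1,1,4}$. Maximum degree $5$ gives $H=K_1\cup K_5^-$, where $K_5^-$ is $K_5$ minus an edge.

If $H\ne K_4$, then equality holds in \eqref{eq-need}, so $G=H\nabla bK_1$ by \eqref{eq-gap}. For $H=K_1\cup K_5^-$ this graph has $3m-2t=13$, contrary to \eqref{eq-14}.

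If $H=K_4$, then \eqref{eq-Lambda} gives $e(R)+\frac14\sum_{v\in R}d_U(v)(4-d_U(v))\le1$. If $e(R)=1$, then $d_U(v)\in\{0,4\}$ for all $v\in R$, and $3m-2t\le13$. If $R=\emptyset$, then $3m-2t=10$. Otherwise $G=J_d$ and $3m-2t=10+d(4-d)$. So \eqref{eq-14} leaves only $J_2$.
\end{proof}

It remains to exclude two graphs. Suppose that $G-Y$ is a fixed graph with $m'$ edges and $t'$ triangles. Let $w_j$ count its walks of length $j$ with both ends in $U$, so that $w_0=a$ and $w_1=2e$. Eliminating the coordinates outside $Y$ from the eigenvalue equation gives
\begin{equation}\label{eq-walk}
\rho^2=b\sum_{j\ge0}w_j\rho^{-j}.
\end{equation}
Since $m=ab+m'$ and $t=eb+t'$, it follows that
\begin{align*}
\frac{-F}{\rho-1}&=m'-1+\frac{2t'}{\rho-1}-b\sum_{j\ge2}\frac{w_j-2e}{\rho^j}\\
&=m'-1+\frac{2t'}\rho-\frac1a\Big(1-\frac{2\gamma}\rho\Big)\Big(w_2-2e+\frac{w_3-2e}\rho\Big)+O(\rho^{-2}).
\end{align*}
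The values we need are as follows.
\begin{center}
\begin{tabular}{lccccccl}
\toprule
$G$&$a$&$e$&$m'$&$t'$&$w_2$&$w_3$&$-F/(\rho-1)$\\
\midrule
$H_1\nabla bK_1$&5&7&7&4&44&134&$4/(5\rho)+O(\rho^{-2})$\\
$J_2$&4&6&8&5&40&132&$1/\rho+O(\rho^{-2})$\\
$J_1$&4&6&7&4&37&114&$-1/4+O(\rho^{-1})$\\
$J_3$&4&6&9&7&45&162&$-1/4+O(\rho^{-1})$\\
\bottomrule
\end{tabular}
\end{center}
The first two graphs have $F<0$ for large $m$. This completes the proof.\qed

\medskip
The last two rows show that the upper endpoint is sharp. Every large odd $m$ is the size of some $J_1$ or $J_3$. This graph has $t=\frac{3m-13}2$ and $F=(\frac14+o(1))\sqrt m$, so it satisfies \eqref{eq-main} for all $s$ with $t<s\le t+\sqrt m/9$.

\section{Proof of Theorem \ref{thm-2}}\label{sec-4}

Suppose that $t\le s$ and $\rho^2\ge m+\frac{2s}\rho-K$ for a constant $K$. Since $\rho\le\sqrt{2m}$, we have $\rho^2>m$, so $t\ge1$. Moreover $D+2(s-t)/\rho\le K$. By Lemma \ref{lem-structure}, $s-t=O(\sqrt m)$, and $G$ has a frame with $\gamma\to c$ and $\Lambda\le K+o(1)$.

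First let $c$ be a non-integer. Then $a=O(1)$, so $e/a=c$ for large $m$. This is impossible for irrational $c$, which proves (ii). For rational $c$, Lemma \ref{lem-star} shows that only finitely many graphs with $e(H)=c|H|$ have $\Lambda(H)$ below any given bound. So $\mathcal H_c$ is finite and nonempty, and we can choose $\eps<\frac14$ such that no such graph has $\ell(c)<\Lambda(H)\le\ell(c)+2\eps$. Taking $K=\ell(c)+\eps$, we get $H\in\mathcal H_c$, and $G=H\nabla bK_1$ by \eqref{eq-gap}.

Now let $c$ be an integer. As $\gamma\to c$, either $H=K_{2c+1}$ and $\Lambda(H)=c-2c^2$, or $a\ge2c+2$. In the second case Lemma \ref{lem-deg}(i) gives $\Lambda(H)\ge c-2c^2+\frac c{2c+1}-o(1)$. The same bound with $\gamma=c$ shows that $\mathcal H_c=\{K_{2c+1}\}$. We conclude as before, with $\eps=\frac18$.

Finally, for $G=H\nabla bK_1$ with $H$ fixed, \eqref{eq-walk} gives $D=e-w_2/a+o(1)=\Lambda(H)+o(1)$.\qed

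\section{Proofs of Theorems \ref{thm-3} and \ref{thm-4}}\label{sec-5}

Let $a=O(m^{1/4})$ and $\gamma=e/a=O(1)$. The natural frame of $S=S_m(a,e)$ has $|R|\le1$ and $\Lambda=\Lambda(Q_{a,e})+r(1-r/a)$, where $r/a=\{m/a-\gamma\}$. A direct count and Lemmas \ref{lem-star} and \ref{lem-expand} give
\begin{equation}\label{eq-S}
t(S)=\gamma m+O(a^2),\qquad\rho(S)=\sqrt m+\gamma-\frac{a\psi(\gamma)+a\psi(m/a-\gamma)+O(1)}{2\sqrt m}.
\end{equation}

\begin{claim}\label{clm-dom}
Suppose that $G$ has a frame with $a\to\infty$, $a=o(m^{1/4})$, $|R|=O(m^{1/4})$, $\gamma=O(1)$, and $\psi(\gamma)$ bounded away from $0$. Then for large $m$, either $G\cong S_m(a,e)$ or $\rho(G)<\rho(S_m(a,e))$.
\end{claim}

\begin{proof}
Let $x\ge0$ be an eigenvector for $\rho$, and write $x(N)=\sum_{u\in N}x_u$. The eigenvalue equation at a largest coordinate outside $U$ shows that this coordinate is at most $x(U)/(\rho-|R|)$. So we may normalize $\max_{u\in U}x_u=1$, and then $x_v\le2a/\rho$ for $v\notin U$. For $u,u'\in U$ we have $\rho|x_u-x_{u'}|\le a+2a|R|/\rho$. Hence $x_u=1-o(1/a)$ on $U$.

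Let $\mathcal N$ be the multiset of the nonempty sets $N_U(v)$ with $v\notin U$, together with one singleton subset of $U$ for each edge inside $R$. The sizes of its members sum to $m-e$. For $v\notin U$ we have $2x_vx(N_U(v))-\rho x_v^2\le x(N_U(v))^2/\rho$. For an edge $vv'$ inside $R$ we have $2x_vx_{v'}\le8a^2/\rho^2=o(1/\rho)$. Therefore
\begin{equation}\label{eq-ray}
0=x^T(A-\rho)x\le x_U^T\big(A(H)-\rho\big)x_U+\frac1\rho\sum_{N\in\mathcal N}x(N)^2,
\end{equation}
where $x_U$ is the restriction of $x$ to $U$. The inequality is strict if $e(R)>0$.

Suppose that two members $N,N'$ are proper subsets of $U$, with $x(N)\ge x(N')$. Add an element $u\in U\setminus N$ to $N$ and delete an element $u'$ from $N'$, discarding $N'$ if it becomes empty. The sum in \eqref{eq-ray} grows by at least $2x(N')(x_u-x_{u'})+x_u^2+x_{u'}^2=2-o(1)$. Repeat this until at most one member is proper. Form $G'$ from $H$ by adding a vertex with neighborhood $N$ for each remaining member $N$, and give this vertex the weight $x(N)/\rho$. The Rayleigh principle and \eqref{eq-ray} show that $G'\cong G$ or $\rho(G')>\rho$.

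The graph $G'$ has $\Lambda=\Lambda(H)+r(1-r/a)$. The error term for $(\rho-\gamma)^2$ in Lemma \ref{lem-expand} is $O(a^{3/2}/\sqrt m)=o(1)$, both for $G'$ and for $S_m(a,e)$. So Lemma \ref{lem-star}(ii) gives $\rho(G')<\rho(S_m(a,e))$ unless $H\cong Q_{a,e}$.

Let $H=Q_{a,e}$, and suppose that the added vertex $v$ of degree $r$ is adjacent to $j$ but not to $i$, where $i<j$. Put $G''=G'-vj+vi$ and $X=N_H(i)\setminus N_H[j]$. Since $N_H(j)\subseteq N_H[i]$, moving the edges between $X$ and $i$ to $j$ turns $G'$ into a copy of $G''$. If $X=\emptyset$, then $G''\cong G'$. Otherwise Lemma \ref{lem-WXH} gives $\rho(G'')>\rho(G')$, whichever of $i,j$ has the larger Perron coordinate. Finitely many such steps lead to $S_m(a,e)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm-3}]
Fix a small $\eps>0$, and put $M=\lfloor m^{1/6}\rfloor$ and $c=s/m$. Consider the following conditions.
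\begin{itemize}
\item[(a)] $\psi(c)\ge\eps$.
\item[(b)] Every fraction $e/a$ satisfies $|c-e/a|\ge m^{-1/2}$ if $a\le m^{1/5}$, and $|c-e/a|\ge m^{-1/3}\log m$ if $a\le M/\log m$.
\item[(c)] Some fraction $p/q$ with $q\le M$ satisfies $0\le c-p/q\le2/(\eps M^2)$.
\end{itemize}
Condition (a) fails for $O(\eps m)$ values of $s$, and (b) fails for $O(m^{9/10}+m/\log m)$ values. Consecutive Farey fractions of order $M$, with denominators $q\le q'$, satisfy $q+q'>M$ and are $\frac1{qq'}\le\frac2{qM}$ apart. So a gap longer than $2/(\eps M^2)$ has $q<\eps M$. Each $q$ occurs in $O(q)$ gaps meeting $[0,C]$, so the long gaps have total length $O(\eps)$. Thus (a)--(c) hold for all but $O(\eps m)+o(m)$ values of $s$, where the implied constant depends only on $C$.

Take such an $s$ and an extremal graph $G$; constants may now depend on $\eps$. By (b), the fraction in (c) has $q>M/\log m$, so $S_m(q,p)$ is defined. By (b) and \eqref{eq-S}, it has at most $s$ triangles. Hence
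\begin{equation}\label{eq-low}
\rho\ge\rho(S_m(q,p))\ge\sqrt m+c-O(m^{-1/3}),
\end{equation}
and so $D+2(s-t)/\rho=m+2s/\rho-\rho^2\le O(m^{1/6})$.

Lemma \ref{lem-structure} gives $t/m=c+o(1)$. By (a), it also gives a frame with $a,|R|=O(L)=O(m^{1/6})$ and $\gamma m\le s+O(m^{1/3})$. By (b), in fact $\gamma m\le s-\sqrt m$, so $t(S_m(a,e))\le s$. By \eqref{eq-rho} and \eqref{eq-low}, $\gamma\ge c-O(m^{-1/3})$, so (b) gives $a>M/\log m$. Claim \ref{clm-dom} and the extremality of $G$ now yield $G\cong S_m(a,e)$. Moreover $m+2s/\rho-\rho^2\ge D=\Omega(a)$. Letting $\eps\to0$ slowly completes the proof.
\end{proof}

For rational $c$ we must choose $a$ so that the remainder $r$ costs little.

\begin{claim}\label{clm-equi}
Fix a residue class modulo $q$ and constants $0<\alpha<\alpha'$. As $m\to\infty$, the numbers $m/a$, with $a$ in this class and $\alpha m^{1/4}\le a\le\alpha'm^{1/4}$, become equidistributed modulo $1$.
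\end{claim}

\begin{proof}
We use van der Corput's fourth derivative test \cite[Theorem 5.13]{Tit}: if $\phi$ is smooth and $|\phi^{(4)}|=\Theta(\lambda)$ on an interval of length $N\ge1$, then the sum of $\exp(2\pi i\phi(j))$ over the integers $j$ in it is $O(N\lambda^{1/14}+N^{3/4}\lambda^{-1/14})$. Take $\phi(j)=km/(a_0+qj)$, where $a_0$ represents the class and $k\ne0$ is a fixed integer. Then $N=\Theta(m^{1/4})$ and $\lambda=1/N$, so the sum is $o(N)$. Weyl's criterion applies.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm-4}]
\emph{Upper bounds.} Fix a small $\eps>0$. For $c=p/q$, put
\[
a^*=\Big(\frac2{q(\psi(c)+2\eps)}\Big)^{1/2}m^{1/4}.
\]
By Claim \ref{clm-equi}, there is $a\in[(1-\eps)a^*,a^*]$ with $pa\equiv-1\pmod q$ and $\psi(m/a-c)\le\eps$. Let $e=(pa+1)/q$, so that $\gamma=c+\frac1{qa}$. The numerator in \eqref{eq-S} is at most $a(\psi(c)+2\eps)\le\frac{2\sqrt m}{qa}$. Hence $\rho(S_m(a,e))\ge\sqrt m+c$, and $T(m,c)\le cm+\frac m{qa}+O(\sqrt m)$. Letting $\eps\to0$ gives the upper bound in (i).

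Now let $c$ be irrational. Since $\psi\le\frac14$, formula \eqref{eq-S} shows that, for $a\to\infty$ and $a\le m^{1/4}$,
\begin{equation}\label{eq-crit}
\frac a{\sqrt m}\le\frac ea-c\le1\quad\Longrightarrow\quad T(m,c)\le\frac eam+O(\sqrt m).
\end{equation}
The multiples of $c$ are equidistributed modulo $1$. So there are integers $e$ and $a\in[\frac\eps2m^{1/4},\eps m^{1/4}]$ with $\eps^2\le e-ca\le2\eps^2$. Then \eqref{eq-crit} gives $T(m,c)\le cm+5\eps m^{3/4}$, which is the upper bound in (ii).

For (iii), consider the convergents $p_k/q_k$ of $c$. Every second one exceeds $c$, and then $\frac1{2q_kq_{k+1}}<\frac{p_k}{q_k}-c<\frac1{q_k^2}$. Apply \eqref{eq-crit} to the last of these with $2q_k^2q_{k+1}\le\sqrt m$. If $c$ has irrationality exponent $2$, then $q_{j+1}=q_j^{1+o(1)}$, so $q_k=m^{1/6-o(1)}$. If $c$ is badly approximable, then $q_{j+1}=O(q_j)$, so $q_k=\Theta(m^{1/6})$. This gives both upper bounds.

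\emph{Lower bounds.} Let $G$ attain $T(m,c)$, and write $t=cm+y\sqrt m$. We have $y>0$ by \cite[Theorem 1.2]{CLT}, quoted in Section \ref{sec-1}. This settles (i) when $c$ is an integer, so assume that $\psi(c)>0$.

The upper bounds give $y=O(m^{1/4})$, and $D\le m+2t/\sqrt m-(\sqrt m+c)^2\le2y$. By Lemma \ref{lem-structure}, $G$ has a frame with
\begin{equation}\label{eq-frame}
a,|R|=O(1+y),\qquad\gamma\to c,\qquad t\ge\gamma m-O(1+y^2)\ge\gamma m-O(\sqrt m).
\end{equation}
By \eqref{eq-rho} we have $\gamma>c$, and hence $a\to\infty$. Lemma \ref{lem-star} gives $\beta\ge\Lambda(H)\ge(\psi(c)-o(1))a$. So \eqref{eq-rho} yields
\begin{equation}\label{eq-key}
\gamma-c\ge\big(\psi(c)-o(1)\big)\frac a{2\sqrt m}.
\end{equation}

If $c=p/q$, then also $\gamma-c\ge\frac1{qa}$. Multiplying this by \eqref{eq-key} gives $(\gamma-c)^2\ge\frac{\psi(c)-o(1)}{2q\sqrt m}$. With \eqref{eq-frame}, this proves (i).

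In the two cases of (iii) we have $\gamma-c\ge a^{-2-o(1)}$ and $\gamma-c=\Omega(a^{-2})$. Multiplying by the square of \eqref{eq-key} gives $(\gamma-c)^3\ge m^{-1-o(1)}$ and $(\gamma-c)^3=\Omega(m^{-1})$, respectively. With \eqref{eq-frame}, this proves (iii).

Finally, for every irrational $c$ we have $y=o(m^{1/4})$. So Claim \ref{clm-dom} gives $\rho(S_m(a,e))\ge\sqrt m+c$, while \eqref{eq-S} and \eqref{eq-frame} give $t(S_m(a,e))\le t+o(\sqrt m)$. This proves (ii).
\end{proof}

\end{document}
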